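# The hard scale in heavy-quark production: exact results from $k_t$-factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transverse momentum distribution of a heavy quark at leading logarithmic accuracy in $1/x$, with both incoming gluons off shell. First, we prove that higher orders remove the dependence of the collinear formula on the hard scale. The collinear expansion converges geometrically when the two anomalous dimensions satisfy $|\gamma_1|+|\gamma_2|<1$, which covers the whole BFKL range. This condition is sharp, and we compute the singularity at its boundary. Second, we find in closed form the unique scale that cancels the first correction. It exceeds $1.28\,m_T$ at every $p_t$ and grows like $m_T(m_T/m)^{143/53}$.

## 1 Introduction

At high energies, $k_t$-factorization [1,2] integrates over the transverse momenta of the incoming gluons, whereas the lowest-order collinear formula evaluates their densities at a chosen scale $Q^2$. Guiot [3] compared the two for the $p_t$ distribution of heavy quarks. He argued qualitatively that $Q^2\sim p_t^2$ is adequate, and that the freedom in this choice is an uncertainty which higher orders do not reduce. He left open the function $Q^2(p_t^2)$ that keeps the correction small.

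Several related results are known. The matching of the two factorizations through a Mellin transform goes back to refs. [1,2], and ref. [4] extends it to $p_t$ distributions. For the total heavy-quark cross section, Ball and Ellis [5] obtained the transform analytically. For the $p_t$ distribution, the NLO correction is known [6], and Silvetti and Bonvini [7] performed the resummation numerically. With one gluon on shell, the transform is known at fixed momentum sharing as an integral of hypergeometric functions [8]. The idea of fixing the scale by cancelling the NLO high-energy logarithm is due to de Oliveira, Martin and Ryskin, who found numerically $0.85\,m_T$ after imposing a cut on $k_t$ [9]. Ref. [10] uses the same idea for quarkonia.

Here we treat the $p_t$ distribution analytically and without a cut. Sec. 4 contains an all-order convergence theorem with its exact domain of validity. Sec. 5 contains the hard scale in closed form. To our knowledge both results are new.

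## 2 Collinear factorization and uncertainties

Let $I=d\sigma/dy\,dp_t^2$ be the gluon-fusion distribution of a quark of mass $m>0$, with the antiquark integrated out. We define

$$
m_T^2=p_t^2+m^2,\quad \zeta=\frac{p_t^2}{m_T^2},\quad \tau=\zeta(1-\zeta),\quad \ell=\ln\frac{m_T^2}{m^2},\quad \epsilon=\frac1{N_c^2}.
$$

As in ref. [3], $\alpha_s$ is constant. We work at leading logarithmic accuracy in $1/x$, so the densities $f_i=x_ig(x_i)$ are taken at $x_{1,2}=m_Te^{\pm y}/\sqrt S$. The lowest-order collinear formula is

$$
I^{cf}(Q^2)=\hat\sigma\,f_1(Q^2)f_2(Q^2),\qquad \hat\sigma=\frac{\pi\alpha_s^2N_c}{2(N_c^2-1)m_T^4}\,H_0,
\tag{1}
$$

$$
H_0=\frac7{15}+\frac{2\tau}5-\frac{2\epsilon}3(1+\tau).
\tag{2}
$$

In moment space with respect to $x_1$ and $x_2$,

$$
f_i(Q^2)=e^{\gamma_i\eta}f_i(m_T^2),\qquad \eta=\ln\frac{Q^2}{m_T^2},
\tag{3}
$$

where $\gamma_i=\gamma(N_i)=O(\alpha_s)$. From now on $\gamma=\gamma_1+\gamma_2$.

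Following ref. [3], we write the $k_t$-factorized result as $I=I^{cf}(Q^2)+I^{ct}(Q^2)$. We ask whether higher orders reproduce $I^{ct}$ for every $Q$, and which scale makes it vanish.

## 3 $k_t$-factorization

From here on we set $m_T=1$ in intermediate formulas. The quark carries a fraction $z$ of the plus momentum of the pair, and

$$
\bar z=1-z,\qquad \kappa=2z\bar z,\qquad \rho=1-\kappa .
$$

The factorization formula is

$$
I=\frac{\hat\sigma}{H_0}\int_0^1dz\int d^2k_1d^2k_2\,F_1(k_1^2)F_2(k_2^2)\,H,\qquad f_i(Q^2)=\int^{Q^2}d^2k\,F_i(k^2).
\tag{4}
$$

This defines the scheme, which differs from $\overline{\rm MS}$ at third order in $\gamma_i$ [11]. We need a form of $H$ that is suitable for estimates.

**The amplitude.** The gluons have momenta $q_1=(K^+,0,k_1)$ and $q_2=(0,K^-,k_2)$, and $K=k_1+k_2$. The pair has mass $M$. The off-shell amplitude [1,2,12] is proportional to

$$
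\bar u(p)\Big[T^aT^b\Big(\Gamma_t-\frac{\not\!C}{M^2}\Big)+T^bT^a\Big(\Gamma_u+\frac{\not\!C}{M^2}\Big)\Big]v(\bar p),
$$

with

$$
\Gamma_t=\frac{\gamma^-(\not\!p-\not\!q_1+m)\gamma^+}{(p-q_1)^2-m^2},\qquad
\Gamma_u=\frac{\gamma^+(\not\!p-\not\!q_2+m)\gamma^-}{(p-q_2)^2-m^2},
$$

$$
C=\Big(K^+-\frac{k_1^2}{K^-},\ \frac{k_2^2}{K^+}-K^-,\ k_2-k_1\Big).
$$

Below, $p$ and $\bar p$ denote transverse vectors. Put $l_t=p-zk_1$, $l_u=l_t-k_2$, $L=p-zK$ and

$$
D_{t,u}=l_{t,u}^2+m^2+z\bar zk_1^2,\qquad D_s=L^2+m^2,\qquad D_\nu=D_s+z\bar zK^2 .
\tag{5}
$$

The two quark denominators are $-D_t/z$ and $-D_u/\bar z$. Also $M^2=D_s/z\bar z$ and $2K^+K^-=D_\nu/z\bar z$.

The Dirac equation gives

$$
\bar u\gamma^-=\frac{\bar u\gamma^+\gamma^-(m+\gamma_\perp\!\cdot p)}{2p^+},\qquad
\gamma^+\gamma^-v=\frac{\gamma^+(\gamma_\perp\!\cdot\bar p-m)v}{\bar p^+}.
$$

Each term thus takes the form $\bar u\gamma^+Xv/K^+$, where $X$ is a quaternion built from the two transverse Dirac matrices. Its spin-summed square is $8z\bar z|X|^2$. Define

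$$
V(e;l)=m\,\gamma_\perp\!\cdot e-\bar z\,(\gamma_\perp\!\cdot l)(\gamma_\perp\!\cdot e)+z\,(\gamma_\perp\!\cdot e)(\gamma_\perp\!\cdot l).
$$

Then $\gamma_\perp\!\cdot e\to V(e;L)/\kappa+e\cdot K$. We remove $C^+$ by current conservation, which leaves

$$
C^-=\frac{k_1^2+k_2^2-2K^+K^-}{K^+},\qquad C_\perp=-2k_1+\frac{k_1^2K}{K^+K^-}.
$$

The result is $\Gamma_t\to W_t-1$, $\Gamma_u\to1-W_u$ and $\not\!C/M^2\to G-1$, with

$$
W_{t,u}=\frac{V(k_1;l_{t,u})+\kappa k_1^2}{D_{t,u}},\qquad
G=\frac{V(k_1;L)}{D_s}+z\bar zk_1^2\,\frac{2D_s-V(K;L)}{D_\nu D_s}.
\tag{6}
$$

Similar light-cone forms appear in ref. [13]. The factor $z\bar z$ turns the antiquark rapidity measure into $dz$. With $A=W_u-G$ and $B=W_t-G$, the colour sum gives

$$
H=H_A+H_B-\epsilon H_{ab}\ge0,\qquad (H_A,H_B,H_{ab})=\frac{(|A|^2,\ |B|^2,\ |A-B|^2)}{k_1^2k_2^2}.
\tag{7}
$$

The normalization in (4) is fixed by the on-shell limit. Reversing the beam axis exchanges the colour orderings, so $\int dz\,H_A(k_1,k_2)=\int dz\,H_B(k_2,k_1)$. It is therefore enough to study $H_B$ and $H_{ab}$.

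**Two bounds.** Regard transverse vectors as complex numbers, with $k^2$ still meaning $|k|^2$. To the quaternion $V(e;l)+\kappa c$ we associate

$$
(le^*,\ me,\ \sqrt{z\bar z}\,c)\in\mathbb C\oplus\mathbb C\oplus\mathbb R .
$$

If this vector is $(X_1,X_2,X_3)$, the components of the quaternion are, up to signs, ${\rm Im}X_1$, $X_2$ and $(1-2z){\rm Re}X_1+2\sqrt{z\bar z}X_3$. This is an orthogonal projection, and it drops the component

$$
2\sqrt{z\bar z}\,{\rm Re}X_1-(1-2z)X_3 .
\tag{8}
$$

The vector associated with $B$ is

$$
\hat B=\Big(k_1^*\Big[\frac{zk_2}{D_t}+\lambda L\Big],\ mk_1\lambda^*,\ \sqrt{z\bar z}\,k_1^2\delta\Big),
\tag{9}
$$

$$
\delta=\frac1{D_t}-\frac1{D_\nu}=\frac{z\,k_2\cdot(K+k_1-2p)}{D_tD_\nu},\qquad
\lambda=\delta-\frac{z\bar z\,k_2K^*}{D_\nu D_s}.
$$

Expand $|\hat B|^2$ in powers of $1/D_t$, using

$$
D_t=D_s+2zL\cdot k_2+z^2k_2^2+z\bar zk_1^2,\qquad (2z-1)D_s-\kappa L\cdot K=zD_\nu-\bar z .
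$$

All terms without a factor $k_2^2$ cancel, and

$$
\frac{|\hat B|^2}{k_1^2k_2^2}=\frac{z\bar z}{D_\nu D_s}+\frac{z(zD_\nu-\bar z)}{D_tD_\nu D_s}.
$$

For $A-B$ we apply the inversion identity $|X/X^2-X'/X'^2|^2=|X-X'|^2/(X^2X'^2)$ to the vectors $(l_{t,u},m,\sqrt{z\bar z}|k_1|)$. Since a projection cannot increase a norm,

$$
0\le H_B\le\frac{z\bar z}{D_\nu D_s}+\frac{z^2}{D_tD_s},\qquad 0\le H_{ab}\le\frac1{D_tD_u}.
\tag{10}
$$

## 4 Relationship between collinear and $k_t$-factorization: fate of the hard scale uncertainty

Let $\xi_i=k_i^2$, and let $r(\xi_1,\xi_2)=\int dz\langle H\rangle/H_0$, where the brackets denote the average over both azimuths. Then $r(0,0)=1$. Inserting (3) into (4) gives

$$
I=\hat\sigma f_1(m_T^2)f_2(m_T^2)\,R(\gamma_1,\gamma_2),\qquad
R=\gamma_1\gamma_2\int_0^\infty d\xi_1d\xi_2\,\xi_1^{\gamma_1-1}\xi_2^{\gamma_2-1}\,r .
\tag{11}
$$

We will prove that, for every $p_t$, $R$ continues analytically to the region

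$$
|{\rm Re}\,\gamma_1|+|{\rm Re}\,\gamma_2|<1,
\tag{12}
$$

and that for real $\gamma_i\in(0,1)$

$$
\lim_{\gamma\uparrow1}\,(1-\gamma)R=\frac{2\gamma_1\gamma_2}{H_0}\,\frac{(3\zeta-1)\ell+\zeta}{3\zeta^2}.
\tag{13}
$$

The last fraction increases from $5/6$ at $\zeta=0$. The constants $\mathcal C$ below may depend on $p_t/m$. We use throughout that $D_t$, $D_\nu$ and $D_s$ are at least $1-\sqrt\zeta$ times $1+zk_1^2$, $1+zK^2$ and $1+z^2K^2$, respectively.

**Small virtualities.** By (9), $\hat B/|k_1||k_2|$ is bilinear in the directions of $k_1$ and $k_2$. Its coefficients are polynomials, with bounded coefficients, in the functions

$$
D^{-1/2},\qquad \frac{\sqrt z\,k_1}{\sqrt{D_t}},\qquad\frac{\sqrt z\,K}{\sqrt{D_\nu}},\qquad\frac{L}{\sqrt{D_\nu}},\qquad\frac L{\sqrt{D_s}},
$$

where $D$ is any of the denominators (5). Since $D\ge m^2$, these functions and all their derivatives in $k_1,k_2$ are bounded, uniformly in $z$. The same holds for $A-B$, because $1/D_u-1/D_t=k_2\cdot(l_t+l_u)/D_tD_u$ and $l_{t,u}/\sqrt{D_{t,u}}$ is bounded in the same sense.

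After averaging over directions, $r$ is an even function of each of $|k_1|$ and $|k_2|$, with bounded derivatives. Hence

$$
|r(\xi_1,\xi_2)-r(0,\xi_2)|\le \mathcal C\xi_1,\qquad
|r(\xi_1,\xi_2)-r(0,\xi_2)-r(\xi_1,0)+1|\le \mathcal C\xi_1\xi_2 .
\tag{14}
$$

**One large virtuality.** Eq. (10) gives $H_B\le \mathcal C/(1+K^2)$. For $\xi_1\le1$ it gives $H_{ab}\le \mathcal C/(1+\xi_2)$. For $\xi_2\le1$ it gives $H_{ab}\le \mathcal C/(1+z\xi_1)^2$, whose $z$ integral is $\mathcal C/(1+\xi_1)$. Therefore

$$
r\le \mathcal C/\xi_2\qquad\text{for }\xi_1\le1\le\xi_2 ,
\tag{15}
$$

and likewise with $1\leftrightarrow2$.

**Two large virtualities.** Take real $\gamma_i\in(0,1)$ and insert (10) into (11). In the terms $z^2/D_tD_s$ and $1/D_tD_u$, the $k_2$ integral is a convolution of two radially decreasing functions. It is largest when their centres coincide. The $k_1$ integral then leaves at most $\mathcal Cz^{2-2\gamma_2-\gamma_1}$ and $\mathcal Cz^{-\gamma_1}$. Both are integrable in $z$, even at $\gamma=1$.

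The remaining term depends only on $K$. For it we use

$$
\int\frac{d^2k_1}\pi\,|k_1|^{2\gamma_1-2}|K-k_1|^{2\gamma_2-2}=c_{12}\,|K|^{2\gamma-2},\qquad
c_{12}=\frac{\Gamma(\gamma_1)\Gamma(\gamma_2)\Gamma(1-\gamma)}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)\Gamma(\gamma)},
\tag{16}
$$

valid for $\gamma<1$. The subsequent integrals over $K$ and $z$ converge for $0<\gamma\le1$. So (11) converges for $\gamma_i>0$ and $\gamma<1$.

**Continuation.** With $\theta_i=\theta(1-\xi_i)$, put

$$
\tilde r=r-\theta_1r(0,\xi_2)-\theta_2r(\xi_1,0)+\theta_1\theta_2 .
$$

Then

$$
R=1+\sum_{i=1,2}\gamma_i\int_0^\infty d\xi\,\xi^{\gamma_i-1}\big[r(0,\xi)-\theta(1-\xi)\big]
+\gamma_1\gamma_2\int d\xi_1d\xi_2\,\xi_1^{\gamma_1-1}\xi_2^{\gamma_2-1}\tilde r .
\tag{17}
$$

By (14) and (15), the single integrals and the quadrant $\xi_1,\xi_2<1$ converge for $|{\rm Re}\,\gamma_i|<1$. In the quadrant $\xi_1<1<\xi_2$,

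$$
|\tilde r|\le \mathcal C\min(\xi_1,1/\xi_2)\le \mathcal C\xi_1^\beta\xi_2^{\beta-1},\qquad 0\le\beta\le1 .
$$

It suffices to choose $|{\rm Re}\,\gamma_1|<\beta<1-|{\rm Re}\,\gamma_2|$. The opposite quadrant follows by symmetry. The quadrant $\xi_1,\xi_2>1$ is dominated by (11) at real exponents slightly above $|{\rm Re}\,\gamma_i|$. This proves (12).

**The singularity.** Only the first term in the bound (10) on $H_B$ can produce a divergence as $\gamma\uparrow1$. After multiplication by $1-\gamma$, the measure in (16) has total mass tending to one, and it escapes to $|k_1|=\infty$. In that limit, at fixed $K$, eqs. (8) and (9) give

$$
H_B\to H_\infty=\frac{z\bar z}{D_\nu D_s}-\frac{z\bar z}{D_s^2}\Big(z-\frac{\bar z}{D_\nu}\Big)^2 .
$$

By dominated convergence, $(1-\gamma)R$ tends to $(2\gamma_1\gamma_2/H_0)\int dz\int d^2K\,H_\infty/\pi$. The factor 2 accounts for $H_A$.

A Feynman parameter combines $D_\nu$ and $D_s$ into $1-2zp\cdot K+z^2vK^2$, with $1<v<1/z$. We find

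$$
\int\frac{d^2K}\pi H_\infty=-\frac{z\bar z}{m^2}+\int_1^{1/z}dv\left[\frac1{v-\zeta}+2z(1-zv)\Big(\frac v{(v-\zeta)^2}-\frac{(v-1)v^2}{(v-\zeta)^3}\Big)\right].
$$

Integrating over $z$ before $v$, and using $m^2=1-\zeta$, gives

$$
-\frac1{6m^2}+\int_1^\infty dv\left[\frac1{v(v-\zeta)}+\frac1{3v(v-\zeta)^2}-\frac{v-1}{3(v-\zeta)^3}\right]=\frac{(3\zeta-1)\ell+\zeta}{3\zeta^2}.
$$

This proves (13).

**Dependence on $Q$.** Expand

$$
e^{-\gamma\eta}R(\gamma_1,\gamma_2)=\sum_{j\ge0}c_j,
$$

with $c_j$ homogeneous of degree $j$ in $\gamma_1,\gamma_2$. The term $c_j$ starts at order $\alpha_s^j$ and is a high-energy correction to the partonic cross section. The collinear formula at order $n$ is $I_n=I^{cf}(Q^2)\sum_{j\le n}c_j$. Since $\partial_\eta c_j=-\gamma c_{j-1}$,

$$
\frac{\partial I_n}{\partial\ln Q^2}=\gamma\,c_n\,I^{cf}(Q^2)=O(\alpha_s^{n+1})\,I^{cf}.
\tag{18}
$$

Now let $g=|\gamma_1|+|\gamma_2|<g'<1$. We apply Cauchy's estimate to $e^{-\omega\gamma\eta}R(\omega\gamma_1,\omega\gamma_2)$ on the circle $|\omega|=g'/g$. This gives $|c_j|\le \mathcal C(g/g')^j$, and so

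$$
|I-I_n|\le \mathcal C\,\frac{(g/g')^{n+1}}{1-g/g'}\,|I^{cf}(Q^2)| ,
\tag{19}
$$

uniformly for $\eta$ in any bounded interval. By (13), the series diverges for positive $\gamma_i$ with $\gamma>1$. This is our first main result: the hard scale uncertainty vanishes geometrically with the order, and the condition $g<1$ cannot be enlarged.

The result covers the BFKL density [14]. Its anomalous dimension solves

$$
\gamma(N)=\frac{\bar\alpha_s}{N}\Big[1+2\sum_{k\ge1}\zeta_{\rm R}(2k+1)\,\gamma(N)^{2k+1}\Big],
$$

where $\bar\alpha_s=N_c\alpha_s/\pi$ and $\zeta_{\rm R}$ is the Riemann function. It is therefore a series in $\bar\alpha_s/N$ with non-negative coefficients, and it reaches $1/2$ at $N=4\bar\alpha_s\ln2$. On any inversion contour to the right of this point, $g$ stays below a constant smaller than one. Eq. (19) then gives convergence in $x$ space, provided the input moments are integrable along the contour.

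The persistent uncertainty of ref. [3] corresponds to improving the densities while omitting the terms $c_{j\ge1}$.

## 5 Choosing the hard scale

For real positive $\gamma_i$ with $\gamma<1$, the equation $I^{ct}=0$ has exactly one solution,

$$
Q_*^2=m_T^2\,R^{1/\gamma}.
\tag{20}
$$

Eq. (13) gives its behaviour as $\gamma\to1$. At weak coupling, (17) gives $R=1+\Lambda\gamma+O(\gamma_i\gamma_j)$, so $Q_*$ tends to

$$
Q_0^2=m_T^2e^{\Lambda}.
$$

This is also the unique zero of $c_1=(\Lambda-\eta)\gamma$. We now compute $\Lambda$, which involves only $r(0,\xi)$.

**One off-shell gluon.** Let $k_1\to0$ and average over its direction. Then $|V(e;l)|^2\to e^2(\rho l^2+m^2)$, and (7) becomes

$$
H=\rho\Big[\frac{\bar z^2}{D_uD_s}+\frac{z^2}{D_s}-\frac\epsilon{D_u}\Big]
+\frac{\kappa m^2}\xi\Big[\Big(\frac1{D_u}-\frac1{D_s}\Big)^2+\Big(1-\frac1{D_s}\Big)^2-\epsilon\Big(1-\frac1{D_u}\Big)^2\Big].
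\tag{21}
$$

Here $\xi=k_2^2$, $D_u=(p-k_2)^2+m^2$ and $D_s=(p-zk_2)^2+m^2$. This agrees with eq. (B.10) of ref. [15].

Set $\gamma_1=0$. Expanding in $p\cdot k_2$ gives

$$
\mu_n(\gamma)\equiv\int d\xi\,\xi^{\gamma-1}\langle D_u^{-n}\rangle=\sum_{j\ge0}\frac{\Gamma(\gamma+j)\Gamma(n-\gamma+j)}{\Gamma(n)\,j!^2}\,\zeta^j .
$$

The transform of $D_s^{-n}$ is $z^{-2\gamma}\mu_n$. Let $Z(\gamma)$ be the transform of $\bar z/D_uD_s$. The identity $zD_u-D_s=\bar z(z\xi-1)$ implies

$$
Z(\gamma)=zZ(\gamma+1)+(1-z^{1-2\gamma})\mu_1(\gamma).
$$

All transforms are continued analytically in $\gamma$, so that the constant terms in (21) drop out. The transform of (21) is

$$
\begin{aligned}
\hat H={}&(\rho\bar z-4m^2z^2)Z(\gamma)+\rho(z^{2-2\gamma}-\epsilon)\mu_1(\gamma)+\kappa m^2(1+2z^{2-2\gamma}-\epsilon)\mu_2(\gamma-1)\\
&-m^2\big\{4z[1+(1-2z)z^{2-2\gamma}]-2\epsilon\kappa\big\}\mu_1(\gamma-1).
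\end{aligned}
$$

Put $\Omega=1/\gamma+\ell$ and $Y=Z(1)$. Up to terms of order $\gamma$,

$$
\mu_1(\gamma)=\Omega,\qquad Z(\gamma)=\bar z\,\Omega+z(Y+\ln z^2),
$$

$$
\mu_1(\gamma-1)=(2\zeta-1)\Omega-2\zeta,\qquad \mu_2(\gamma-1)=(6\zeta-2)\Omega+\frac1{m^2}-10\zeta .
$$

Hence $\hat H=(\rho-\epsilon)(\rho+2\kappa\tau)\,\Omega+h_1+O(\gamma)$, with

$$
\begin{aligned}
h_1={}&z(\rho\bar z-4m^2z^2)Y+z\big[\rho(1-2z)-8\tau z^2(2-z)\big]\ln z^2\\
&+\kappa\big[1+2z^2-2\tau(3-2z+6z^2)\big]-\epsilon\kappa(1-6\tau).
\end{aligned}
\tag{22}
$$

The coefficient of $\Omega$ integrates to (2). Therefore $\Lambda=\ell+\int dz\,h_1/H_0$.

**The $z$ integral.** One Feynman parameter gives

$$
Y=\int_z^1\frac{da}{b-\zeta a^2}=\frac2\Delta\ln\frac{\Delta+\bar z}{\Delta-\bar z},
\tag{23}
$$

where $b=(1+z)a-z$, $\Delta^2=1-2wz+z^2$ and $w=2\zeta-1$. Define $J_n=\int_0^1z^nY\,dz$. We expand (23) in $\zeta$ and integrate over $z$ before $a$:

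$$
J_0=\frac{\pi^2}6+\sum_{n\ge1}\frac{\zeta^n}n\int_0^1\frac{1-a^n}{1-a}\,da=\frac{\pi^2}6-{\rm Li}_2\Big(-\frac{p_t^2}{m^2}\Big).
$$

Next, $\partial_z(\Delta Y)=-2(1+z)/z\Delta$, and $Y\simeq2(\ell-\ln z)$ as $z\to0$. Integrating $\partial_z(z^n\Delta^2Y)$ gives

$$
J_1=wJ_0+2-2\ell,\qquad (n+1)J_{n+1}=(2n+1)wJ_n-nJ_{n-1}+\frac2n+\frac2{n+1}\quad(n\ge1).
$$

The $\epsilon$-independent part of (22) integrates to

$$
T=J_1-3J_2+4\zeta J_3-2J_4+\frac{443}{900}-\frac{88}{75}\tau ,
$$

and the recurrence turns this into

$$
\begin{aligned}
T={}&2(1-\zeta)(30\zeta^3-50\zeta^2+25\zeta-3)\Big[\frac{\pi^2}6-{\rm Li}_2\Big(-\frac{p_t^2}{m^2}\Big)\Big]\\
&+\Big(60\zeta^3-130\zeta^2+90\zeta-\frac{58}3\Big)\ell+\frac{764-5088\zeta+8713\zeta^2-4500\zeta^3}{75}.
\end{aligned}
\tag{24}
$$

We arrive at our second main result:

$$
\boxed{\ \ln\frac{Q_0^2}{m_T^2}=\ell+\frac{T-\epsilon(1-6\tau)/3}{H_0}\ \overset{N_c=3}{=}\ \ell+\frac{135\,T-5+30\tau}{53+44\tau}\ }
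\tag{25}
$$

Equivalently, the NLO partonic $p_t$ spectrum in the $gg$ channel tends at high energy to $2\bar\alpha_s\hat\sigma\ln(Q_0^2/\mu^2)$, where $\mu$ is the factorization scale.

**Checks.** The impact factor of the total cross section, in units of $\pi\alpha_s^2/(N_c^2-1)$, is $\frac{N_c}2\int_0^1d\zeta\,H_0Re^{\gamma\ell}$. Using $\partial_\zeta J_0=\ell/\tau$, we find $\int_0^1T\,d\zeta=73/225$. The first two terms of the impact factor are then

$$
\frac{4N_c}{15}-\frac7{18N_c}+\gamma\Big(\frac{154N_c}{225}-\frac{41}{54N_c}\Big),
$$

in agreement with eq. (3.15) of ref. [5].

At large $\ell$, the last fraction in (13) behaves as $2\ell/3$. At $\gamma_i\simeq1/2$ its integral gives $N_c/[6(1-\gamma)^3]$, which is the triple pole in eq. (3.13) of ref. [5].

**Size of the scale.** For $N_c=3$, eq. (25) gives

| $p_t/m$ | 0 | 1/2 | 1 | 2 | 3 |
|---|---|---|---|---|---|
| $Q_0/m_T$ | 1.43 | 1.33 | 1.64 | 3.60 | 7.19 |

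The two limits are

$$
\Lambda(p_t=0)=\frac{6851-675\pi^2}{265},\qquad \Lambda=\frac{143}{53}\,\ell-\frac{1024}{265}+o(1)\quad(p_t\gg m).
\tag{26}
$$

We now show that $Q_0>e^{1/4}m_T$ for all $p_t$. Write $Y=\sum Y_n\zeta^n$. Since $b-a^2=(1-a)(a-z)\ge0$, eq. (23) gives $Y_{n-1}\ge Y_n\ge0$. For $n\ge3$, the coefficient of $\zeta^n$ in $T$ is

$$
\int_0^1dz\,z\big[\rho\bar zY_n+4z^2(Y_{n-1}-Y_n)\big]\ge0 .
$$

So $T$ is bounded below by its first three Taylor terms:

$$
T\ge\Big(\frac{764}{75}-\pi^2\Big)+\Big(\frac{28\pi^2}3-\frac{6988}{75}\Big)\zeta+\Big(\frac{37201}{150}-25\pi^2\Big)\zeta^2 .
$$

With $\ell\ge\zeta$ and $\zeta^3\le\zeta^2$, this yields

$$
(53+44\tau)\big(\Lambda-\tfrac12\big)\ge11.3-81.7\,\zeta+162.9\,\zeta^2>0 ,
$$

because the discriminant is negative. The smaller scale of ref. [9] is not in conflict with this bound, since it was obtained with $k_t$ restricted to lie below the transverse masses of both quarks.

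**Large $p_t$ at fixed anomalous dimensions.** The growth of the scale is not special to weak coupling. Fix $\gamma_i>0$ with $\gamma<1$, and let $m\to0$.

Since $H\ge0$, we obtain a lower bound by restricting $K$ to a neighbourhood of $p/z$. We also restrict $z$ and $k_1$ to compact sets on which $k_1$, $k_2$, $D_t$, $D_u$ and $D_\nu$ stay away from zero. There, both $A$ and $B$ equal $-V(e;L)/D_s+O(1)$, with

$$
e=k_1-\frac{k_1^2K}{K^2},\qquad e^2=\frac{k_1^2k_2^2}{K^2}.
$$

The integral $\int d^2K\,H/\pi$ over this neighbourhood is $2\rho\ell+O(1)$. Enlarging the compact sets and using (16), we get

$$
\liminf_{m\to0}\frac R\ell\ge\frac{2\gamma_1\gamma_2\,c_{12}}{H_0}\int_0^1dz\,\rho\,z^{2-2\gamma}>0 .
\tag{27}
$$

Thus $Q_*/p_t\to\infty$, and no fixed multiple of $p_t$ keeps $I^{ct}$ small. The term responsible for (27) is the familiar mass logarithm of gluon splitting. Eqs. (26) and (27) should therefore be read as a need to resum mass logarithms at $p_t\gg m$, as is done in variable-flavour schemes [16].

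## 6 Conclusion

For the heavy-quark $p_t$ distribution, the hard scale dependence of the collinear formula obeys the evolution equation (18) and disappears geometrically with the order. This holds throughout the BFKL range, contrary to the conclusion of ref. [3]. The expansion is limited by the singularity (13).

The scale that replaces the estimate $Q^2\sim p_t^2$ is (20). Its weak-coupling value is the closed form (25), which always lies above $1.28\,m_T$ and is not of order $p_t$ when $p_t\gg m$.

These results hold at fixed coupling and at leading logarithmic accuracy in $1/x$. We have not estimated subleading corrections, and the constant in (19) is not uniform in $p_t/m$. Between the limits $\gamma\to0$ and $\gamma\to1$, we have $Q_*$ as a convergent integral but not in closed form.

## References

1. J. C. Collins and R. K. Ellis, Nucl. Phys. B360 (1991) 3.
2. S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. B366 (1991) 135.
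3. B. Guiot, arXiv:1803.08994.
4. S. Forte and C. Muselli, arXiv:1511.05561.
5. R. D. Ball and R. K. Ellis, arXiv:hep-ph/0101199.
6. P. Nason, S. Dawson and R. K. Ellis, Nucl. Phys. B327 (1989) 49.
7. F. Silvetti and M. Bonvini, arXiv:2211.10142.
8. A. D. Bolognino, F. G. Celiberto, M. Fucilla, D. Yu. Ivanov and A. Papa, arXiv:1909.03068.
9. E. G. de Oliveira, A. D. Martin and M. G. Ryskin, arXiv:1610.06034.
10. J.-P. Lansberg and M. A. Ozcelik, arXiv:2012.00702.
11. S. Catani, M. Ciafaloni and F. Hautmann, Phys. Lett. B307 (1993) 147.
12. F. Gelis and R. Venugopalan, arXiv:hep-ph/0310090.
13. Yu. V. Kovchegov and K. Tuchin, arXiv:hep-ph/0603055.
14. E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP 45 (1977) 199; I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.
15. J. R. Andersen, V. Del Duca, S. Frixione, F. Maltoni and W. J. Stirling, arXiv:hep-ph/0408239.
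16. M. Cacciari, M. Greco and P. Nason, JHEP 05 (1998) 007; B. Guiot, arXiv:1812.02156.
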